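# A short proof of the Lai–Wei theorem on constant mean curvature hypertori

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lai and Wei proved that for every $n\ge2$ and every small $H<0$, the sphere $\mathbb S^{2n}$ contains two non-isometric embedded copies of $S^{n-1}\times S^{n-1}\times S^1$ with constant mean curvature $H$. We give a short, self-contained proof, based on the observation that the principal curvatures stay ordered along the profile curve. The argument also reproves the existence theorems of Carlotto–Schulz ($H=0$) and Huang–Wei ($H>0$).

## 1. Introduction

The mean curvature $H$ is the trace of the differential of the unit normal. For the hypersurfaces below, the normal points to the side containing the poles $(0,0,\pm1)\in\mathbb R^n\times\mathbb R^n\times\mathbb R$. This is the sign convention of [LW1].

**Theorem** (Lai–Wei [LW1]). *For every $n\ge 2$ there is $\varepsilon>0$ such that, for every $H\in(-\varepsilon,0)$, there are two embeddings of $S^{n-1}\times S^{n-1}\times S^1$ in the unit sphere $\mathbb S^{2n}$ with constant mean curvature $H$ that are not isometric to each other.*

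We prove this with "not isometric" in the stronger, intrinsic sense. In particular, the two hypersurfaces are not congruent.

**Previous work.** Carlotto and Schulz [CS] constructed one such hypersurface for $H=0$, and Huang and Wei [HW] did so for $H>0$. Minimal examples have since been obtained by min-max for $n=2$ [WWZ], and over general isoparametric hypersurfaces [LW2, FT]. Firester and Tsiamis [FT] also treat $H\ge0$, and note that their construction adapts to small negative $H$. Perdomo [P] studies related families numerically.

The only proof of the Theorem that I know is the original one. It follows the angle between the profile curve and the meridians, and for $H<0$ this angle is no longer evidently monotone. In the numbering of the arXiv version of [LW1]:

- Lemmas 2.3–2.7 recover the monotonicity under smallness conditions on $H$.
- Lemma 2.8 treats one end of the shooting family by a limiting argument.
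- Lemma 2.9 imports two further exit statements from [CS, §3], which are the main estimates in the construction of the minimal hypertorus.

**What is new.** We keep the equivariant reduction of [HL] and the shoot-and-reflect scheme of [A, CS]. We also keep the idea from [LW1] that the type of exit changes twice. The estimates of both [LW1] and [CS, §3] are replaced as follows.

1. We stop the curve when one sphere factor stops shrinking, rather than when it becomes tangent to a meridian. Until then, the Codazzi equations keep the principal curvatures ordered, for every $H$.
2. The ordering gives one length estimate, which handles both ends of the shooting family.
3. The remaining exit statement follows by integrating the equation for the height function twice.

We also give an argument for non-isometry, which is not spelled out in the arXiv version of [LW1]. We use only the Gauss equation and basic ODE theory: uniqueness, continuation, continuous dependence and analyticity. No result of the cited papers is assumed.

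## 2. The equations

Put $m=n-1$ and $N=2n-1$, and fix $H\in\mathbb R$. Consider orthonormal pairs $\gamma=(x,y,z)$, $\nu=(\nu_1,\nu_2,\nu_3)$ in $\mathbb R^3$ with $x,y>0$. On this phase space define
$$\lambda=\frac{\nu_1}{x},\qquad \mu=\frac{\nu_2}{y},\qquad \kappa=H-m\lambda-m\mu,$$
and consider the analytic system
$$\gamma'=\gamma\times\nu,\qquad \nu'=\kappa\,\gamma'. \tag{1}$$
A solution is a unit-speed curve $\gamma$ in $\mathbb S^2$ with unit normal $\nu$. It generates the immersion
$$(p,q,s)\longmapsto\big(x(s)p,\;y(s)q,\;z(s)\big)\in\mathbb S^{2n},\qquad p,q\in \mathbb S^{m}. \tag{2}$$
Differentiating the unit normal $(\nu_1p,\nu_2q,\nu_3)$ shows that the principal curvatures are $\lambda,\mu,\kappa$, with multiplicities $m,m,1$. So the mean curvature is $H$.

Directly from (1),
$$z'=xy(\mu-\lambda),\qquad \lambda'=\frac{x'}{x}(\kappa-\lambda),\qquad \mu'=\frac{y'}{y}(\kappa-\mu). \tag{3}$$
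The last two identities are the Codazzi equations. Since $(\kappa-\lambda)'=-n\lambda'-m\mu'$, it follows that
$$\big(x^n(\kappa-\lambda)\big)'=-m\,x^n\mu'. \tag{4}$$

The matrix with columns $\gamma,\gamma',\nu$ is orthogonal, so its rows are orthonormal. Also $\gamma''=-\gamma-\kappa\nu$. Therefore
$$x'y'=-xy(1+\lambda\mu),\qquad y''=-y(1+\kappa\mu). \tag{5}$$
In the same way,
$$z''=-z-\kappa\nu_3,\qquad \frac{x'}xz'=-z-\lambda\nu_3,\qquad \frac{y'}yz'=-z-\mu\nu_3.$$
Adding these with weights $1,m,m$ gives
$$(wz')'=-w\,(Nz+H\nu_3),\qquad\text{where } w=(xy)^m. \tag{6}$$

**The shooting family.** For $t\ge0$, solve (1) with
$$\gamma(0)=\frac{1}{\sqrt{1+t^2}}\Big(\frac1{\sqrt2},\frac1{\sqrt2},t\Big),\qquad \nu(0)=\frac{1}{\sqrt{1+t^2}}\Big(\frac{-t}{\sqrt2},\frac{-t}{\sqrt2},1\Big).$$
At $s=0$ we have
$$\gamma'=\tfrac1{\sqrt2}(1,-1,0),\qquad \lambda=\mu=-t,\qquad \kappa-\lambda=H+Nt.$$

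If $H=-Nt$, the solution is the circle of latitude $z\equiv z(0)$, on which $\kappa=\lambda=\mu=-t$. It runs with $y'<0$ until $y$ tends to $0$.

We shall shoot with $t>t_H:=\max\{0,-H/N\}$.

## 3. The main lemma

For $t>t_H$, let $[0,\ell)$ be the largest interval on which the solution exists and satisfies $y'<0<z$.

**Lemma 1.** *The length $\ell$ is finite, and the solution extends beyond $\ell$. Moreover,*
$$\kappa>\lambda>-t>\mu\quad\text{and}\quad z'<0\qquad\text{on }(0,\ell], \tag{7}$$
*and $x'>0$ on $[0,\ell)$. There is a constant $C=C(n,H)$, independent of $t$, such that*
$$\ell-s\le C\,y(s)\qquad\text{for }0\le s<\ell. \tag{8}$$

*Proof.* **Ordering.** The inequalities $x'>0$, $\kappa>\lambda$ and $\kappa>\mu$ hold at $s=0$. Let $[0,\sigma)\subset[0,\ell)$ be the largest interval on which they hold.

On this interval, (3) and (4) show that $\lambda$, $-\mu$ and $x^n(\kappa-\lambda)$ are strictly increasing. Hence the inequalities in (7) hold on $(0,\sigma)$, and also at $\sigma$ if the solution is defined there. If $\sigma<\ell$, then in addition $xx'=-yy'-zz'>0$ at $\sigma$, which contradicts maximality. So $\sigma=\ell$.

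**Length.** Let $e=(1,-1,-1)$. On $[0,\ell)$ we now have
$$\langle\gamma',e\rangle=|x'|+|y'|+|z'|\ge1,\qquad m|\mu|=\kappa+m\lambda-H\le n\kappa-H.$$
Consequently
$$m(1+|\mu|)\le(m-H+n\kappa)\langle\gamma',e\rangle=\big\langle(m-H)\gamma+n\nu,\;e\big\rangle'.$$
Since $\gamma$ and $\nu$ are unit vectors, integration gives
$$\int_0^\ell(1+|\mu|)\,ds\le C_0:=\frac{2\sqrt3\,(|m-H|+n)}{m}. \tag{9}$$
In particular, $\ell<\infty$. The row $(y,y',y\mu)$ is a unit vector, so
$$1\le -y'+y(1+|\mu|).$$
Integrate this over $[s,\ell)$ and use that $y$ decreases. This gives (8) with $C=1+C_0$.

**Continuation.** The function $f=-\nu_2-ty=y(|\mu|-t)$ satisfies $f(0)=0$ and $f'=-(\kappa+t)y'>0$. Suppose that $y(s)\to0$ as $s\to\ell$. Then $y(s)\le\ell-s$, so
$$|\mu(s)|\ge\frac{f(s)}{y(s)}\ge\frac{f(\ell/2)}{\ell-s}\qquad\text{on }[\ell/2,\ell),$$
contradicting (9). Thus $y$ is bounded away from $0$, as is $x\ge x(0)$. The solution stays in a compact part of the phase space and so extends beyond $\ell$. The first step then gives (7) at $\ell$. ∎

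## 4. Shooting

Say that a parameter $t\ge 0$

- **crosses** if, for some $s>0$, we have $y'<0$ on $[0,s]$ and $z(s)<0$;
- **turns** if, for some $s>0$, we have $z>0$ on $[0,s]$ and $y'(s)>0$.

These conditions are mutually exclusive. By continuous dependence, each is open in $(t,H)$.

For $t>t_H$, at least one of $z(\ell)$ and $y'(\ell)$ vanishes. If $y'(\ell)=0$, then (5) and (7) give
$$\lambda\mu=-1\quad\text{and}\quad y''=-y\mu(\kappa-\lambda)>0\qquad\text{at }s=\ell. \tag{10}$$
So there are three cases.

- If $y'(\ell)<0$, then $z(\ell)=0$, and $t$ crosses by (7).
- If $z(\ell)>0$, then $y'(\ell)=0$, and $t$ turns by (10).
- Otherwise $z(\ell)=y'(\ell)=0$, and we say that $t$ **closes**.

Since intervals are connected, we obtain:

$(\ast)$ *Between a crossing parameter and a turning parameter in $(t_H,\infty)$ there is a closing parameter.*

**Lemma 2.** *If $t$ closes, then $\gamma$ is a simple closed curve, and (2) is an embedding of $S^m\times S^m\times S^1$.*

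*Proof.* Let $\rho_1(x,y,z)=(y,x,z)$ and $\rho_2(x,y,z)=(x,y,-z)$. For $i=1,2$, the pair $(\rho_i\gamma(-s),\rho_i\nu(-s))$ again solves (1).

The reflection $\rho_1$ fixes $\gamma(0)$ and $\nu(0)$. At $s=\ell$ we have $0=y'=z\nu_1-x\nu_3=-x\nu_3$, so $\rho_2$ fixes $\gamma(\ell)$ and $\nu(\ell)$. By uniqueness, the solution extends to $\mathbb R$ with
$$\gamma(-s)=\rho_1\gamma(s),\qquad\gamma(2\ell-s)=\rho_2\gamma(s).$$
It therefore has period $4\ell$.

On $[0,\ell]$, the function $x-y$ increases strictly from $0$, and $z$ decreases strictly to $0$. So this arc and its three mirror images are simple, lie in the four different quadrants cut out by $x=y$ and $z=0$, and meet only at consecutive endpoints. Hence $\gamma$ is simple. Since $x,y>0$, the map (2) is an injective immersion of a compact manifold. ∎

**Lemma 3.** *All large $t$ turn. If $H<0$, so do all $t>t_H$ close to $t_H$.*

*Proof.* By (8), $z(\ell)\ge z(s)-Cy(s)$. So $t$ turns if $z(s)>Cy(s)$ for a single $s\in[0,\ell)$. For large $t$ this holds at $s=0$, because $z(0)/y(0)=\sqrt2\,t$.

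For $H<0$ and $t=t_H$, the solution is a circle of latitude with $z>0$, along which $y$ decreases to $0$. Choose $s$ such that $z(s)>Cy(s)$ on this circle. This inequality persists for $t$ near $t_H$, as do the inequalities $y'<0<z$ on $[0,s]$. ∎

**Lemma 4.** *If $H=0$, all small $t>0$ cross.*

*Proof.* For $t=0$ the solution is the equator, with $y'<0$ and $w=(\frac12\cos2s)^m$ on $[0,\pi/4)$. Put $a=\pi/8$. Since $m\ge1$, the integral $\int_a^{\pi/4}w^{-1}$ diverges. So we can fix $b\in(a,\pi/4)$ with
$$Q:=N\Big(\int_0^aw\Big)\Big(\int_a^bw^{-1}\Big)>1.$$
(This product of integrals is familiar from weighted Hardy inequalities [M].) For small $t>0$, the solution still exists on $[0,b]$, has $y'<0$ there, and satisfies $Q>1$.

Suppose that $\ell>b$. Then $z$ is positive and decreasing on $[0,b]$. By (6) and $z'(0)=0$,
$$-w(s)z'(s)=N\int_0^swz\;\ge\;Nz(a)\int_0^aw\qquad\text{for }a\le s\le b.$$
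Dividing by $w(s)$ and integrating gives $z(a)-z(b)\ge Qz(a)>z(a)$, which contradicts $z(b)>0$. Hence $\ell\le b$. So $y'(\ell)<0$, and $t$ crosses. ∎

## 5. Proof of the Theorem

**Existence.** By Lemma 4, some $t_*\in(0,1/N)$ crosses for $H=0$. By openness, there is $\varepsilon\in(0,Nt_*)$ such that $t_*$ crosses for all $H\in(-\varepsilon,0)$.

Fix such an $H$, so that $t_H<t_*$. By Lemma 3, there are turning parameters in $(t_H,\infty)$ on both sides of $t_*$. By $(\ast)$, there are closing parameters $t_1,t_2$ with
$$t_H<t_1<t_*<t_2.$$
By Lemma 2, they give embedded hypersurfaces $\Sigma_1,\Sigma_2$ of type $S^{n-1}\times S^{n-1}\times S^1$ with mean curvature $H$.

**Non-isometry.** By the Gauss equation, the scalar curvature is
$$R=N(N-1)+H^2-|A|^2,\qquad |A|^2=\kappa^2+m\lambda^2+m\mu^2.$$
On $\Sigma_1$ at $s=0$ we have $-t_1<\kappa=H+2mt_1<2mt_1$, so $|A|^2<2mNt_1^2<2m$. At $s=\ell$ we have $\lambda\mu=-1$ by (10), so $|A|^2\ge2m$. Thus $R$ is not constant on $\Sigma_1$.

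Suppose that $\Sigma_1$ and $\Sigma_2$ are isometric. Then on each of them $R$ is a nonconstant periodic analytic function of $s$, so it takes each value only finitely often in a period. The connected components of its level sets are therefore exactly the slices
$$\{s=\text{const}\}=\mathbb S^m(x(s))\times \mathbb S^m(y(s)).$$
An isometry must then carry the slices of $\Sigma_1$ isometrically onto the slices of $\Sigma_2$.

In its induced Riemannian metric, a slice has diameter $\pi\sqrt{x^2+y^2}=\pi\sqrt{1-z^2}$. Since $|z|$ is largest at $s=0$, the least diameter of a slice of $\Sigma_i$ is $\pi/\sqrt{1+t_i^2}$. Hence $t_1=t_2$, a contradiction. ∎

**Remark.** The same lemmas give an embedded example for every $H\ge0$, as in [CS] and [HW]. Large $t$ turn by Lemma 3, so by $(\ast)$ it suffices that small $t>0$ cross. For $H=0$ this is Lemma 4. For $H>0$, the solution with $t=0$ has $z(0)=z'(0)=0$ and $z''(0)=-H<0$. So $t=0$ crosses, and by openness so do all small $t>0$.
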